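\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mt}{\tilde m_1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\result}[1]{\par\medskip\noindent\underline{#1}:\ }
\begin{document}
\title{Left-right symmetric type-II seesaw and texture-independent limits on baryon asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
\textbf{Abstract}
\end{center}
We determine how far the noncanonical mass term can change leptogenesis from the lightest right-handed neutrino in the left-right symmetric seesaw, for all textures and phases with a symmetric Dirac mass matrix. An exact sum rule shows that the change is controlled by the smallest eigenvalue $\delta=|v_L/v_R|M_1$ of the triplet term, however large its other eigenvalues are. The washout mass obeys $\mt\ge m_1-\delta$. For $\delta\le m_1$ the CP asymmetry, at leading order in the heavy mass hierarchy, obeys
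\[
|\epsilon_1|\le\frac{3M_1}{16\pi v^2}\left[\Big(m_3-\sqrt{m_1^2-\delta^2}\Big)^2+\delta^2\right]^{1/2},
\]
where $m_1$ and $m_3$ are the smallest and largest light masses. We find the exact maximum for every $\delta$ and $\mt$. It starts from the type-I limit and reaches the usual type-II limit only for $\delta\ge m_1$. For small $\delta$, each model has a pure type-I partner with the same light mass matrix and nearly the same flavoured baryon asymmetry. The division of this asymmetry between the canonical and noncanonical terms is nevertheless arbitrary.

\section{Introduction}
The baryon asymmetry is one of the few observables that can distinguish seesaw models with the same neutrino masses and mixings. In thermal leptogenesis \cite{FY} it comes from the decay of the lightest right-handed neutrino $N_1$, and depends on its mass $M_1$, its CP asymmetry $\epsilon_1$ and its washout mass $\mt$. Left-right symmetric theories add a noncanonical (triplet) term to the canonical seesaw term, and both contribute to $\epsilon_1$. Sarma, Devi and Singh \cite{SDS} compared the two contributions for six textures, keeping the triplet term a small perturbation. They concluded that the canonical term dominates and that their normal hierarchical model is favoured.

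The known texture-independent limits are of two kinds. In the type-I seesaw, $|\epsilon_1|\le 3M_1(m_3-m_1)/(16\pi v^2)$ \cite{DI} and $\mt\ge m_1$ \cite{FHY}. The maximum at fixed $\mt$ was studied in refs.~\cite{HLNPS,DB}, and recently for two right-handed neutrinos in ref.~\cite{Dutta}. With a triplet \cite{HS,AK}, the factor $m_3-m_1$ is replaced by $m_3$ \cite{AK} and the lower limit on $\mt$ is lost. Flavour effects were added in ref.~\cite{Antusch}. These type-II limits make no use of left-right symmetry.

The symmetric case has been studied through the eight solutions of the seesaw formula for a given Dirac matrix \cite{AF,HLS,ABHKO,AHJL}, and through special limits and textures \cite{RRS,recent}. On some solutions $\epsilon_1$ was seen to keep its type-I value far from the type-I regime \cite{HLS}, while on others the type-II limit is saturated \cite{ABHKO}. To our knowledge, no general bound accounting for both behaviours has been given.

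In this paper we derive such a bound and show that it is the best possible. We assume no texture, no Dirac spectrum and no smallness of the triplet term.

Section 2 contains the sum rule and the construction of the type-I partner. In section 3 we obtain the limits on the lepton and baryon asymmetry and evaluate them for several spectra. Section 4 is a summary and discussion. Three longer proofs are given in Appendices A, B and C.

\section{Type-II seesaw formula and a sum rule for neutrino mass models}
Write $m$, $D$ and $M$ for the $3\times3$ matrices $m_{LL}$, $m_{LR}$ and $M_{RR}$. The seesaw formula of ref.~\cite{SDS} is
\begin{equation}\label{seesaw}
m=m^{I}+m^{II}=-DM^{-1}D^T+rM,\qquad r=\frac{v_L}{v_R}=\gamma\frac{M_W^2}{v_R^2}.
\end{equation}
Here $M$ is any invertible complex symmetric matrix. We allow $r$ to be complex, since its phase can be moved into $M$ and $D$ by rephasing the right-handed fields. Our only structural assumption is
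\begin{equation}\label{sym}
D=D^T .
\end{equation}
It holds when the left-right symmetry is charge conjugation, in $SO(10)$ with $\mathbf{10}$ and $\overline{\mathbf{126}}$ Higgs fields, and for the diagonal Dirac matrices of ref.~\cite{SDS}. It is dropped in Result 7.

For either ordering we label the light masses by size, $0<m_1\le m_2\le m_3$, with $m_1<m_3$. The length of a vector is written $|x|$, and the largest singular value of a matrix is written $\|\cdot\|$.

Let $M=\sum_jM_jw_jw_j^T$, with orthonormal $w_j$ and $0<M_1\le M_2\le M_3$. Define matrices $X$ and $S$ by their columns,
\begin{equation}
X_j=\frac{i\,Dw_j^*}{\sqrt{M_j}},\qquad S_j=\sqrt{r}\sqrt{M_j}\;w_j .
\end{equation}
Then $m^I=XX^T$ and $m^{II}=SS^T$. The vector $X_j$ is proportional to the Yukawa couplings of $N_j$, and $\tilde m_j=|X_j|^2$ is its washout mass. We put $x=X_1$, assumed nonzero, and $s=S_1$. The parameter which will discriminate between models is
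\begin{equation}\label{delta}
\delta=|s|^2=|r|M_1=\|m^{II}\|\,\frac{M_1}{M_3}.
\end{equation}

\result{Result 1 (sum rule)}
\emph{If eqs.~(\ref{seesaw}) and (\ref{sym}) hold, then for each $j$}
\begin{equation}\label{sumrule}
X_j^Tm^{-1}X_j+S_j^Tm^{-1}S_j=1 .
\end{equation}

\emph{Proof.} Completeness of the $w_j$ gives $XS^T=i\sqrt r\,D$, which is symmetric. Hence $XS^T=SX^T$, and
\[
(S+iX)(S-iX)^T=SS^T+XX^T=m .
\]
Both factors are square and $m$ is invertible, so $(S-iX)^Tm^{-1}(S+iX)=1$. In the $jj$ element the mixed terms cancel, because $m^{-1}$ is symmetric. $\square$

For $r=0$ this is the Casas--Ibarra orthogonality condition \cite{CI}. The existing extension of that parametrization to the triplet case \cite{AR} uses $m-m^{II}$ in place of $m$, and so involves the whole triplet term. Eq.~(\ref{sumrule}) contains only the light mass matrix and the couplings of one heavy neutrino. The symmetry (\ref{sym}) has been used before to solve eq.~(\ref{seesaw}) for $M$ \cite{AF,HLS} and for $D$ \cite{NST}.

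A unitary change of basis acts as $x\to Ux$, $s\to Us$ and $m\to UmU^T$. In the basis $m=\mathrm{diag}(m_1,m_2,m_3)$, put $z_k=(x_k^*)^2$ and $\rho=\delta/m_1$. The sum rule for $j=1$ gives
\begin{equation}\label{constraint}
\sum_k|z_k|=\mt,\qquad \sum_k\frac{z_k}{m_k}=1-\zeta,\qquad |\zeta|\le\rho .
\end{equation}
By the triangle inequality,
\begin{equation}\label{washout}
\mt\ge m_1-\delta .
\end{equation}

\result{Result 2 (type-I partner)}
\emph{Suppose that}
\begin{equation}\label{eta}
\eta=\min\Big\{\sqrt{\delta/\mt},\ \delta/m_1\Big\}\le\tfrac12 .
\end{equation}
\emph{Then there is a pure type-I model with exactly the same $m$ and $M_1$, and with any chosen heavier masses, whose vector $x'$ satisfies $|x'-x|\le\eta|x|$.}

\emph{Proof.} It is enough to find such an $x'$ with $x'^Tm^{-1}x'=1$. The symmetric matrix $m-x'x'^T$ then annihilates $m^{-1}x'$, so it can be written as $X_2'X_2'^T+X_3'X_3'^T$. With $X'_1=x'$, the Dirac columns $-i\sqrt{M'_j}\,X_j'$ define the required model.

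There are two choices of $x'$. First, take $x_k'^2=x_k^2+s_k^2$ in the light mass basis, with the sign fixed by $|x_k'-x_k|\le|x_k'+x_k|$. The sum rule gives $x'^Tm^{-1}x'=1$. Also $|x_k'-x_k|^2\le|x_k'^2-x_k^2|=|s_k|^2$, so $|x'-x|^2\le\delta$.

Second, if $\rho\le\frac12$, take $x'=x/\sqrt{1-\zeta^*}$. Then $|x'-x|/|x|\le(1-\rho)^{-1/2}-1\le\rho$. $\square$

The first choice remains useful when $m_1$ is arbitrarily small. Neither choice requires $m^I$ to be close to $m$.

\section{Type-II seesaw formula and limits on the baryon asymmetry}
We assume that the asymmetry is produced by $N_1$ and that the other heavy states are much heavier. At leading order in this hierarchy, the canonical and noncanonical CP asymmetries are \cite{AK,Antusch}
\begin{equation}\label{eps}
\epsilon^{I,II}=cM_1\,\frac{\im\,(x^\dagger m^{I,II}x^*)}{\mt},\qquad c=\frac{3}{16\pi v^2},\qquad v=174\ \mathrm{GeV}.
\end{equation}
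These are the expressions used for hierarchical spectra in ref.~\cite{SDS}, and those on which the limits of refs.~\cite{DI,AK} rest. Their sum is
\begin{equation}\label{beta}
\epsilon_1=cM_1\beta,\qquad \beta=\frac1{\mt}\sum_km_k\im z_k .
\end{equation}

\result{Result 3 (maximal CP asymmetry)}
\emph{Over all models satisfying eqs.~(\ref{seesaw}) and (\ref{sym}), with given light masses and $|r|M_1\le\delta$, the supremum of $|\beta|$ is}
\begin{equation}\label{global}
B(\delta)=\begin{cases}
\Big[\big(m_3-\sqrt{m_1^2-\delta^2}\big)^2+\delta^2\Big]^{1/2}, & 0\le\delta\le\delta_0,\\[4pt]
m_3\,\delta/m_1, & \delta_0\le\delta\le m_1,\\[2pt]
m_3, & \delta\ge m_1,
\end{cases}
\end{equation}
\emph{where $\delta_0=m_1\sqrt{1-m_1^2/m_3^2}$. The first line is an upper bound for all $\delta\le m_1$.}

\emph{Proof.} (a) \emph{A family of bounds.} For $L\ge0$ and real $\psi$, put
\[
a_k=\frac{Le^{i\psi}}{m_k}-im_k,\qquad |a_k|^2=m_k^2+\frac{L^2}{m_k^2}-2L\sin\psi,\qquad E=\max_k|a_k| .
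\]
The quantity $|a_k|^2$ is convex in $m_k^2$. Comparing its two end values, the maximum is at $k=3$ for $L\le m_1m_3$ and at $k=1$ for $L\ge m_1m_3$. Eq.~(\ref{constraint}) gives
\[
\mt\beta=\re\sum_ka_kz_k-L\cos\psi+L\re(e^{i\psi}\zeta).
\]
Conjugating all the $z_k$ preserves the constraints and reverses the sign of $\beta$. Therefore
\begin{equation}\label{master}
|\beta|\le E+\frac{L(\rho-\cos\psi)}{\mt}.
\end{equation}

(b) \emph{Conditions for equality.} Let $0<\psi<\pi/2$. Choose weights $p_1,p_3\ge0$ with $p_1+p_3=1$, such that $p_k=0$ unless $|a_k|=E$. Put $p_2=0$. Equality holds in eq.~(\ref{master}) for
\begin{equation}\label{zopt}
z_k=\mt\,p_k\,a_k^*/E,\qquad \zeta=\rho e^{-i\psi},
\end{equation}
provided that these values obey eq.~(\ref{constraint}). Since $a_k^*/m_k=Le^{-i\psi}/m_k^2+i$, this requires
\[
e^{-i\psi}\Big[\rho+\frac{L\mt}{E}\sum_k\frac{p_k}{m_k^2}\Big]=1-\frac{i\mt}{E},
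\]
or equivalently
\begin{equation}\label{equality}
\mt=E\tan\psi,\qquad \rho\cos\psi=1-L\sin\psi\sum_k\frac{p_k}{m_k^2}.
\end{equation}

(c) \emph{Models that give equality.} Take a solution of eq.~(\ref{equality}), and a vector $x$ with $x_k^2=z_k^*$. The number $\omega=1-\zeta^*$ is nonzero. The numbers $q_k=x_k/(\sqrt{\omega}\sqrt{m_k})$ obey $q_1^2+q_3^2=1$. Put
\[
R=\begin{pmatrix}q_1&0&q_3\\0&1&0\\q_3&0&-q_1\end{pmatrix},
\]
\begin{equation}\label{model}
M=\frac{M_1}{m_1}\,m,\qquad D=-i\sqrt{\frac{\omega M_1}{m_1}}\;m^{1/2}R\,m^{1/2},\qquad r=(1-\omega)\frac{m_1}{M_1}.
\end{equation}
We have $R=R^T$ and $R^2=1$. Hence $D$ is symmetric, $m^I=\omega m$ and $m^{II}=(1-\omega)m$. Moreover $X_1=x$ and $|r|M_1=\delta$. The second generation is decoupled, so $M_2$ can be raised to $M_3$ by setting $D_{22}^2=M_2(rM_2-m_2)$. We may thus take $M_{2,3}/M_1=m_3/m_1$.

(d) \emph{Choice of $L$ and $\psi$.} For $0<\rho<1$ take $\cos\psi=\rho$, so that eq.~(\ref{master}) reads $|\beta|\le E$. The first condition in eq.~(\ref{equality}) fixes $\mt$. The second becomes $\sum_kp_k/m_k^2=\sin\psi/L$.

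The choice $L=m_1m_3$ makes $E$ equal to the first line of eq.~(\ref{global}). If $\delta\le\delta_0$, then $\sin\psi\ge m_1/m_3$, so $\sin\psi/L$ lies between $m_3^{-2}$ and $m_1^{-2}$. Suitable weights therefore exist.

If $\delta\ge\delta_0$, take $L=m_3^2\sin\psi\le m_1m_3$. Then $E=m_3\cos\psi$, and $p_3=1$ gives equality.

For $\delta=0$, the choice $L=m_1m_3$, $\psi=\pi/2$ gives $|\beta|\le m_3-m_1$. Result 4 below shows that this value is approached as $\mt\to\infty$. For $\delta\ge m_1$, the choice $L=0$ gives $|\beta|\le m_3$, which the above models approach as $\rho\to1$. $\square$

Eq.~(\ref{global}) joins the Davidson--Ibarra limit at $\delta=0$ to the Antusch--King limit at $\delta=m_1$. The departure from the former is only of second order:
\[
B(\delta)=m_3-m_1+\frac{m_3\,\delta^2}{2m_1(m_3-m_1)}+O(\delta^4).
\]

The baryon asymmetry also depends on the washout, so we next fix $\mt$. Define $\theta\in(0,\pi/2)$ by
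\begin{equation}\label{theta}
\mt=E_\theta\tan\theta,\qquad E_\theta=\big(m_1^2+m_3^2-2m_1m_3\sin\theta\big)^{1/2}.
\end{equation}
This equation has exactly one solution. Put
\begin{gather*}
f=\frac{(m_3-m_1\sin\theta)(m_3\sin\theta-m_1)}{E_\theta\sin\theta},\qquad
g_k=\left[m_k^2-\Big(\frac{\mt^2+m_k^2(1-\rho^2)}{2\mt}\Big)^2\right]^{1/2},\\
\delta_-=\frac{m_1-m_3\sin\theta}{\cos\theta},\qquad
\delta_+=\frac{m_1(m_3-m_1\sin\theta)}{m_3\cos\theta},\qquad
\delta_*=m_1\sqrt{1+\frac{\mt^2}{m_3^2}} .
\end{gather*}

\result{Result 4 (maximum at fixed washout)}
\emph{Models satisfying eqs.~(\ref{seesaw}) and (\ref{sym}), with given light masses, given $\mt>0$ and $|r|M_1\le\delta$, exist if and only if $\mt\ge m_1-\delta$. The maximum of $|\beta|$ over them is}
\begin{equation}\label{fixed}
B(\delta,\mt)=\begin{cases}
g_1,& m_1-\mt\le\delta\le\delta_-,\\
f+m_3\,\delta/\mt,&\delta_-\le\delta\le\delta_+,\\
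g_3,&\delta_+\le\delta\le\delta_*,\\
m_3,&\delta\ge\delta_* .
\end{cases}
\end{equation}
\emph{The second line is an upper bound for every $\delta\ge0$.}

The proof is in Appendix A. For $\mt\ge m_1$ one has $\delta_-\le0$, and the second line applies down to $\delta=0$. Thus $f$ is the type-I maximum studied in refs.~\cite{HLNPS,DB}, and it tends to $m_3-m_1$ at large $\mt$. It has the known limits $m_3(1-m_1/\mt)$ for hierarchical neutrinos and $(m_3-m_1)(1-m_1^2/\mt^2)^{1/2}$ for degenerate ones. What is new in eq.~(\ref{fixed}) is the exact dependence on the triplet term.

These limits concern the sum $\epsilon^I+\epsilon^{II}$. Eq.~(\ref{eps}) gives $|\epsilon^{II}|\le cM_1\|m^{II}\|$, so a small triplet term makes a small contribution. Small $\delta$, on the other hand, does not imply canonical dominance.

\result{Result 5 (canonical and noncanonical shares)}
\emph{Take any type-I model, with data $m$, $x$, $M_1$ and $\epsilon_1$, and any real number $p$. There is a family of models satisfying eqs.~(\ref{seesaw}) and (\ref{sym}), with the same $x$ and $M_1$, along which $M_{2,3}/M_1\to\infty$, $\delta\to0$, the light mass matrix tends to $m$, and}
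\[
\epsilon^{II}\to p\,\epsilon_1,\qquad \epsilon^{I}\to(1-p)\,\epsilon_1 .
\]

\emph{Proof.} The matrix $Q=m-xx^T$ has rank two. Use the basis in which $Q=\mathrm{diag}(0,Q_2,Q_3)$ with $Q_{2,3}>0$. For large $\Lambda$ take $M=\mathrm{diag}(M_1,\Lambda Q_2,\Lambda Q_3)$, $r=p/\Lambda$ and
\[
D_{k1}=D_{1k}=-i\sqrt{M_1}\,x_k,\qquad D_{23}=D_{32}=0,\qquad D_{jj}=-iQ_j\sqrt{\Lambda(1-p)},
\]
where $k=1,2,3$ and $j=2,3$. Then $X_1=x$. The vector $X_j$ has $j$-th component $\sqrt{(1-p)Q_j}$, and its other components are $O(\Lambda^{-1/2})$. Hence $m^{II}\to pQ$ and $m^I\to xx^T+(1-p)Q$. The term $xx^T$ does not contribute to eq.~(\ref{eps}), and the claim follows. $\square$

We now turn to the baryon-to-photon ratio $Y_B$. In the one-flavour approximation $|Y_B|=a\,\kappa_1|\epsilon_1|$, where $a\simeq10^{-2}$. The dilution factor $\kappa_1$ is a function of $K=\mt/m_\star$, with $m_\star\simeq1.08\times10^{-3}$~eV. The maximal baryon asymmetry is then
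\begin{equation}\label{YB}
|Y_B|_{\max}=a\,cM_1\,\kappa_1(K)\,B(\delta,\mt).
\end{equation}

To include flavour we use the density matrix equations of ref.~\cite{BDJM}, which describe decays, inverse decays and charged lepton decoherence. Let $\tau=M_1/T$. Let $n$ be the abundance of $N_1$, and $N$ the Hermitian matrix of $B-L$ asymmetries. Then
\begin{equation}\label{kin}
\begin{gathered}
-\frac{dn}{d\tau}=K\,b(\tau)(n-n_{\rm eq})\equiv J,\\
\frac{dN}{d\tau}=J\,\mathcal E-\frac{W(\tau)}{2m_\star}\{xx^\dagger,N\}-\sum_\alpha\Gamma_\alpha(\tau)[P_\alpha,[P_\alpha,N]] .
\end{gathered}
\end{equation}
Here $b\ge0$, $\Gamma_\alpha\ge0$, the $P_\alpha$ are flavour projectors, and $n_{\rm eq}$ decreases from 1 to 0. The washout profile is $W=\tau^3\mathcal K_1(\tau)/4$, with $\mathcal K_1$ the modified Bessel function, so that $\int_0^\infty W\,d\tau=3\pi/8$. The leading-order source is
\[
\mathcal E=\frac{cM_1}{2i}\big(m\,u^*u^\dagger-u\,u^Tm^\dagger\big),\qquad u=x/|x| .
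\]
Its diagonal entries are the flavoured asymmetries of ref.~\cite{Antusch}, and its trace is $\epsilon_1$. We take $N(0)=0$, $0\le n(0)\le1$ and $Y_B=a\Tr N(\infty)$. The overall sign convention plays no role.

\result{Result 6 (flavoured baryon asymmetry)}
\emph{Let $\eta\le\frac12$. Let $Y_B$ and $Y_B'$ be the values given by eq.~(\ref{kin}) for a left-right symmetric model and for its type-I partner, with the same $n(0)$. Then, for any decoherence rates $\Gamma_\alpha$,}
\begin{equation}\label{stab}
|Y_B-Y_B'|\le a\,cM_1m_3\,\big(32+6\sqrt K\big)\,\eta .
\end{equation}

The proof is in Appendix B, and the constants are not optimized. Any limit on $Y_B$ obtained from eq.~(\ref{kin}) for general type-I models with given $m$ and $M_1$ therefore holds in the left-right symmetric theory, up to this error. This applies in all flavour regimes and in the transitions between them.

Finally, we determine what survives without the symmetry of $D$.

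\result{Result 7 (arbitrary Dirac matrix)}
\emph{Let $D$ be arbitrary, and let $m^{II}$ be any symmetric matrix with $\|m^{II}\|\le\mu<m_1$. Then}
\begin{equation}\label{general}
\mt\ge m_1-\mu,\qquad |\beta|\le m_3-m_1+\mu .
\end{equation}
\emph{The second bound cannot be improved, even if $m^{II}=rM$ and $\delta$ is arbitrarily small.}

The proof is in Appendix C. It is therefore eq.~(\ref{sym}) which makes the smallest eigenvalue of $m^{II}$ the relevant one, in place of the largest. Appendix C also treats a Hermitian $D$.

\subsection{Numerical illustration and results}
From eqs.~(\ref{seesaw}) and (\ref{delta}),
\[
\delta\simeq6.5\times10^{-6}\ \mathrm{eV}\times|\gamma|\left(\frac{M_1}{10^{10}\ \mathrm{GeV}}\right)\left(\frac{10^{14}\ \mathrm{GeV}}{v_R}\right)^2 .
\]
At such scales $\delta$ is small even for $\gamma\sim1$.

In Table-1 we allow the much larger value $\delta=10^{-2}m_3$. This covers every model with $\|m^{II}\|\le m_3$ and $M_3\ge100M_1$, including those in which the triplet supplies the whole atmospheric mass. The entries are direct evaluations of eqs.~(\ref{washout}) and (\ref{global}). For the last column we use the approximate one-flavour dilution factor adopted in ref.~\cite{SDS}, namely $\kappa_1=1/(2\sqrt{K^2+9})$ for $K<10$ and $\kappa_1=0.3/[K(\ln K)^{0.6}]$ for larger $K$. Already at $m_1=0.03$~eV, the upper limit on $Y_B/M_1$ falls by a factor of more than 60 from the general type-II limit. The last two rows are disfavoured by cosmology. They are shown for comparison with the degenerate models of ref.~\cite{SDS}.

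Two remarks on the tables of ref.~\cite{SDS} are needed. First, the matrices printed there are real. The vector $x$ is then real or purely imaginary, and eq.~(\ref{eps}) gives $\epsilon^I=\epsilon^{II}=0$. Nonzero asymmetries require phases which those matrices do not contain. Second, the model DegT1A has $m_1\simeq0.4$~eV and, for $v_R$ equal to the scale $v_0$ quoted there, $\delta\simeq5\times10^{-11}$~eV in case (i). The value $\mt=3.76\times10^{-3}$~eV listed for it violates eq.~(\ref{washout}). We have therefore not used those tables as benchmarks. Our limits apply to the same textures with any phases added that keep $M$ and $D$ symmetric.

\section{Summary and Discussion}
We have found the exact maximum of the leading-order CP asymmetry in the left-right symmetric seesaw, as a function of the light masses, the washout mass and $\delta=|v_L/v_R|M_1$. It is strictly below the general type-II limit whenever $\delta<m_1$. There are three consequences for the discrimination of mass models.

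First, the usual advantages of type-II leptogenesis have a definite cost. The out-of-equilibrium condition $\mt<m_\star$ requires $\|m^{II}\|>(m_1-m_\star)M_3/M_1$. Saturation of the type-II limit requires $\|m^{II}\|>m_1M_3/M_1$. If the heavy spectrum is much more hierarchical than the light one, the latter is possible only through a cancellation between the two seesaw terms. The fully triplet-dominated models of refs.~\cite{ABHKO,RRS} have $m^{II}\simeq m$, and so lie at the threshold $\delta\simeq m_1$.

Second, canonical dominance is not a general property, and the baryon asymmetry from $N_1$ cannot establish it. As $\delta\to0$ the total tends to a type-I value, while the noncanonical share can be any real number.

Third, the maximum does not depend on $m_2$. At given smallest and largest masses, the one-flavour limit is the same for the normal and inverted orderings. It does suppress degenerate spectra, as in the type-I seesaw, unless $\delta$ is comparable with $m_1$.

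Results 1 and 2 are exact consequences of the tree-level seesaw formula, for any heavy spectrum. We have not included renormalization group running. The statements on asymmetries refer to the leading order in the hierarchy. At one loop, the contributions to $\epsilon_1$ of $N_j$ and of the triplet are multiplied by factors $\xi_j=1+O(M_1^2/M_j^2)$ and $\xi_\Delta=1+O(M_1^2/M_\Delta^2)$ \cite{AK}. This changes $\beta$ by at most
\[
\sum_{j=2,3}|\xi_j-1|\,\tilde m_j+|\xi_\Delta-1|\,\|m^{II}\| .
\]
As with the earlier limits, this correction can matter near a resonance or when there are large cancellations \cite{HLNPS,ABHKO}. The extremal models of eq.~(\ref{model}) have a heavy mass ratio $m_3/m_1$. For nearly degenerate light neutrinos they therefore saturate only the leading-order expression. Spectator processes, $\Delta L=2$ scatterings, and asymmetries from the decays of heavier states are not included in eq.~(\ref{kin}).

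\bigskip
\noindent Table-1: Upper limits on $|\beta|$ for $m_3^2-m_1^2=2.5\times10^{-3}\ \mathrm{eV}^2$ and $\delta=10^{-2}m_3$. Masses are in meV, and $K_{\min}=(m_1-\delta)/m_\star$. The limit on $Y_B/M_1$ is lowered by at least the factor $F=m_3\kappa_1(0)/[B(\delta)\kappa_1(K_{\min})]$.
\begin{center}
\begin{tabular}{cccccc}\hline
$m_1$ & Type-II \cite{AK} & Type-I \cite{DI} & $B(\delta)$ & $K_{\min}$ & $F$\\ \hline
10 & 51.0 & 40.99 & 41.01 & 8.7 & 3.8\\
30 & 58.3 & 28.31 & 28.32 & 27 & 63\\
100 & 111.8 & 11.80 & 11.86 & 91 & $1.1\times10^3$\\
400 & 403.1 & 3.11 & 5.11 & 366 & $4.6\times10^4$\\ \hline
\end{tabular}
\end{center}

\section*{Appendix A}
Here we prove Result 4. The condition $\mt\ge m_1-\delta$ is necessary by eq.~(\ref{washout}). By steps (a)--(c) in the proof of Result 3, any solution of eq.~(\ref{equality}) at the given $\mt$ and $\rho$ gives a model which attains the maximum. It remains to find these solutions.

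For fixed $L\ge0$ put $A=\max_k(m_k^2+L^2/m_k^2)$. Since $m_1<m_3$, we have $A>2L$. With $\sigma=\sin\psi$,
\[
E^2\tan^2\psi=\frac{A-2L\sigma}{1-\sigma}\cdot\frac{\sigma^2}{1+\sigma}.
\]
Both factors increase on $0<\sigma<1$, and the product runs from $0$ to $\infty$. The first condition in eq.~(\ref{equality}) therefore has a unique solution $\psi(L)$, which is continuous in $L$. In particular $\psi(m_1m_3)=\theta$. At $\mt=m_1$ one finds $\sin\theta=m_1/m_3$, so $\delta_->0$ exactly when $\mt<m_1$.

\emph{Case $L=m_1m_3$.} Both weights are allowed. As $p_3$ runs from 0 to 1, the second condition in eq.~(\ref{equality}) gives every $\delta$ from $\delta_-$ to $\delta_+$. The right side of eq.~(\ref{master}) is
\[
E_\theta-\frac{m_1m_3\cos\theta}{\mt}+\frac{m_3\delta}{\mt}=f+\frac{m_3\delta}{\mt},
\]
where we used eq.~(\ref{theta}). This proves the second line of eq.~(\ref{fixed}), and shows that it is an upper bound for all $\delta$.

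\emph{Case $0\le L\le m_1m_3$, $p_3=1$.} The second condition defines $\delta$ as a continuous function of $L$. It equals $\delta_+$ at $L=m_1m_3$. At $L=0$ we have $\tan\psi=\mt/m_3$, and it equals $\delta_*$. All intermediate values occur. For a solution with a single nonzero $z_k$, the relations $|z_k|=\mt$ and $|1-z_k/m_k|=\rho$ give
\[
\frac{m_k\re z_k}{\mt}=\frac{\mt^2+m_k^2(1-\rho^2)}{2\mt},
\]
and hence $|\beta|=g_k$. This proves the third line.

The solution at $L=0$ has $z_3=i\mt$ and $\beta=m_3$. It is admissible for all $\delta\ge\delta_*$, which proves the fourth line. At $\delta_+$, eq.~(\ref{zopt}) gives $\re z_3>0$, so the maximum there is below $m_3$. Hence $\delta_+<\delta_*$.

\emph{Case $L\ge m_1m_3$, $p_1=1$.} This is needed only for $\mt<m_1$. At $L=m_1m_3$ we have $\delta=\delta_-$. As $L\to\infty$, we have $E/L\to1/m_1$, $\psi\to0$ and $L\sin\psi\to m_1\mt$. Thus $\delta\to m_1-\mt$. By continuity the maximum is $g_1$ for $m_1-\mt<\delta\le\delta_-$.

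At $\delta=m_1-\mt$, eq.~(\ref{constraint}) forces every $z_k$ to be real and nonnegative, so $\beta=0=g_1$. This point is realized by eq.~(\ref{model}) with $q_1=1$, $q_3=0$ and $\omega=\mt/m_1$. $\square$

\section*{Appendix B}
Here we prove Result 6. Primes denote quantities of the partner model. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and put $\hat\epsilon=cM_1m_3$. All integrals run from $0$ to an arbitrary final time $\tau_f$. Result 2 gives
\[
|u-u'|\le2\eta,\qquad |1-K'/K|\le\eta(2+\eta)\le\tfrac52\eta .
\]

\emph{The source.} The function $h=n-n_{\rm eq}$ obeys $d|h|/d\tau\le-|J|+|dn_{\rm eq}/d\tau|$. Hence $\int|J|\le2$, and likewise $\int|J'|\le2$. Next,
\[
-\frac{d(h-h')}{d\tau}=J-J'=K'b\,(h-h')+(1-K'/K)J .
\]
Since $h-h'$ vanishes initially, the same argument gives $\int K'b\,|h-h'|\le2|1-K'/K|$. Thus $\int|J-J'|\le4|1-K'/K|\le10\eta$.

The norms $\|\mathcal E\|_2$ and $\|\mathcal E'\|_2$ are at most $\hat\epsilon$, and $\|\mathcal E-\mathcal E'\|_2\le2\hat\epsilon|u-u'|\le4\hat\epsilon\eta$. Therefore
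\begin{equation}\label{source}
\int\|J\mathcal E-J'\mathcal E'\|_2\le18\,\hat\epsilon\,\eta .
\end{equation}

\emph{The damping.} Write eq.~(\ref{kin}) as $dN/d\tau=J\mathcal E-\mathcal LN$. The operator $\mathcal L$ is self-adjoint on Hermitian matrices, and $\Tr(N\mathcal LN)\ge(W/m_\star)|Nx|^2$. For the partner this gives
\[
\frac12\frac{d\|N'\|_2^2}{d\tau}+\frac{W}{m_\star}|N'x'|^2\le\hat\epsilon\,|J'|\,\|N'\|_2 .
\]
It follows first that $\|N'(\tau)\|_2\le\hat\epsilon\int_0^\tau|J'|\le2\hat\epsilon$. Inserting the first of these bounds on the right and integrating, we get
\[
\int\frac{W}{m_\star}|N'x'|^2\le\frac{\hat\epsilon^2}{2}\Big(\int|J'|\Big)^2\le2\hat\epsilon^2 .
\]
Let $G$ solve $dG/d\tau=\mathcal LG$ with $G(\tau_f)=1$. Differentiating $\|G\|_2^2$ gives in the same way
\[
\|G\|_2\le\sqrt3,\qquad \int\frac{W}{m_\star}|Gx|^2\le\frac32 .
\]

\emph{The comparison.} Integrating the derivative of $\Tr[G(N-N')]$, we find
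\begin{align*}
\Tr(N-N')(\tau_f)={}&\int\Tr\big[G(J\mathcal E-J'\mathcal E')\big]\\
&-\int\frac{W}{m_\star}\re\big[(x-x')^\dagger N'Gx+x'^\dagger N'G(x-x')\big].
\end{align*}
By eq.~(\ref{source}), the first integral has modulus at most $18\sqrt3\,\hat\epsilon\eta\le32\,\hat\epsilon\eta$. By the Cauchy--Schwarz inequality, the second has modulus at most
\[
\eta\sqrt{\mt}\,\sqrt{\frac{3\pi}{8m_\star}}\,\Big(2\hat\epsilon\sqrt{\tfrac32}+\sqrt3\,\sqrt2\,\hat\epsilon\Big)=3\sqrt{\pi K}\,\hat\epsilon\,\eta\le6\sqrt K\,\hat\epsilon\,\eta .
\]
Letting $\tau_f\to\infty$ gives eq.~(\ref{stab}). $\square$

\section*{Appendix C}
Here we prove Result 7. Let $\nu$ be the smallest singular value of $m-xx^T$. The matrix $m-xx^T-m^{II}$ has rank at most two, so $\nu\le\mu$. Also $m_1\le\nu+\|xx^T\|=\nu+\mt$, which is the first inequality in eq.~(\ref{general}).

By the Takagi decomposition there is a unit vector $e$ with $(m-xx^T)e^*=\nu e$. In the light mass basis this reads $m_ke_k^*-\nu e_k=\chi x_k$, where $\chi=x^Te^*$. With $d_k=m_k^2-\nu^2>0$, the solution is
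\begin{equation}\label{evec}
e_k^*=\frac{m_k\chi x_k+\nu\chi^*x_k^*}{d_k}.
\end{equation}
In particular $\chi\ne0$. Substituting in $\chi=x^Te^*$ gives
\begin{equation}\label{chi}
\chi\Big(1-\sum_k\frac{m_kz_k^*}{d_k}\Big)=\chi^*\,\nu\sum_k\frac{|z_k|}{d_k}.
\end{equation}
Taking moduli, we obtain $|\sum_km_k\im z_k/d_k|\le\nu\sum_k|z_k|/d_k$. Hence, for any $L\ge0$,
\[
\mt|\beta|\le\sum_k|z_k|\,\frac{m_k|d_k-L|+\nu L}{d_k}.
\]
The coefficient of $|z_k|$ is either $m_k-L/(m_k+\nu)$, which increases with $m_k$, or $L/(m_k-\nu)-m_k$, which decreases. For $L=(m_1-\nu)(m_3+\nu)$ both are at most $m_3-m_1+\nu$. This proves the second inequality.

To show that it is optimal, set $\nu=\mu$. For $y>0$ take
\[
z_1=\frac{d_1}{m_1}-iy,\qquad z_2=0,\qquad z_3=i\,(m_3+\mu)\,\frac{m_1y+\mu|z_1|}{d_1}.
\]
The two sides of eq.~(\ref{chi}) then have equal moduli, so the equation holds for a suitable phase of $\chi$. Choosing $|\chi|$ to normalize eq.~(\ref{evec}), we obtain a unit vector with $(m-xx^T)e^*=\mu e$.

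Now take $w_3=e$ and $rM_3=\mu$, with $M_1/M_2$ and $M_2/M_3$ as small as we wish. The matrix $m-xx^T-rM$ annihilates $e^*$, so it equals $X_2X_2^T+X_3X_3^T$ for some $X_2$ and $X_3$. With $X_1=x$, the Dirac matrix $D=-i\sum_j\sqrt{M_j}\,X_jw_j^T$ realizes this model. As $y\to\infty$ we have $|z_3|/|z_1|\to(m_3+\mu)/(m_1-\mu)$, and
\[
\beta\to\frac{m_3(m_3+\mu)-m_1(m_1-\mu)}{m_3+m_1}=m_3-m_1+\mu .\qquad\square
\]

The proof of eq.~(\ref{general}) used only $\nu\le\mu<m_1$. Suppose that, in the basis where $M$ is positive and diagonal, $m^{II}=rM$ and $D$ is Hermitian, as for unbroken parity in the Dirac sector. The first component of $X_j$ then has modulus $|x_j|\sqrt{M_1/M_j}$. Since $\nu$ is at most the length of the first column of $m-xx^T$, the Cauchy--Schwarz inequality gives
\[
\nu\le\delta+\Big[\mt\sum_{j=2,3}\tilde m_j\frac{M_1}{M_j}\Big]^{1/2}.
\]
Eq.~(\ref{general}) holds with $\mu$ replaced by this expression, whenever it is below $m_1$. The type-I limits are thus recovered in this case also, as $\delta\to0$ and $M_1/M_2\to0$ with the $\tilde m_j$ bounded.

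\begin{thebibliography}{99}
\bibitem{FY} M. Fukugita and T. Yanagida, Phys. Lett. B 174 (1986) 45.
\bibitem{SDS} A. K. Sarma, H. Z. Devi and N. N. Singh, \emph{Type-II seesaw mass models and baryon asymmetry}, arXiv preprint (December 2006).
\bibitem{DI} S. Davidson and A. Ibarra, Phys. Lett. B 535 (2002) 25.
\bibitem{FHY} M. Fujii, K. Hamaguchi and T. Yanagida, Phys. Rev. D 65 (2002) 115012.
\bibitem{HLNPS} T. Hambye, Y. Lin, A. Notari, M. Papucci and A. Strumia, hep-ph/0312203.
\bibitem{DB} P. Di Bari, hep-ph/0502082.
\bibitem{Dutta} S. Dutta, arXiv:2609.20033.
\bibitem{HS} T. Hambye and G. Senjanovi\'c, Phys. Lett. B 582 (2004) 73.
\bibitem{AK} S. Antusch and S. F. King, hep-ph/0405093.
\bibitem{Antusch} S. Antusch, arXiv:0704.1591.
\bibitem{AF} E. Kh. Akhmedov and M. Frigerio, Phys. Rev. Lett. 96 (2006) 061802; hep-ph/0609046.
\bibitem{HLS} P. Hosteins, S. Lavignac and C. A. Savoy, hep-ph/0606078.
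\bibitem{ABHKO} E. Kh. Akhmedov, M. Blennow, T. H\"allgren, T. Konstandin and T. Ohlsson, hep-ph/0612194.
\bibitem{AHJL} A. Abada, P. Hosteins, F.-X. Josse-Michaux and S. Lavignac, arXiv:0808.2058.
\bibitem{RRS} T. Rink, W. Rodejohann and K. Schmitz, arXiv:2006.03021.
\bibitem{recent} X. Chen and X. Zhang, arXiv:2603.03874; D.-H. Xu, Z.-h. Zhao and T.-R. Wang, arXiv:2603.25425.
\bibitem{CI} J. A. Casas and A. Ibarra, Nucl. Phys. B 618 (2001) 171.
\bibitem{AR} E. Kh. Akhmedov and W. Rodejohann, arXiv:0803.2417.
\bibitem{NST} M. Nemev\v{s}ek, G. Senjanovi\'c and V. Tello, Phys. Rev. Lett. 110 (2013) 151802.
\bibitem{BDJM} S. Blanchet, P. Di Bari, D. A. Jones and L. Marzola, arXiv:1112.4528.
\end{thebibliography}
\end{document}
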